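\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand\dd{\mathrm{d}}
\newcommand\R{\mathbb{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\one{\mathbf{1}}
\newcommand\step[1]{\medskip\noindent\textbf{Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness, minimal speed and global stability of the sharp traveling wave in a hyperbolic Keller--Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a hyperbolic Keller--Segel equation on the real line, with cell-cell repulsion and logistic growth, and we determine all of its traveling waves for all values of the parameters. There is a speed $c^*>0$ such that a wave of speed $c$ exists if and only if $c\geq c^*$, and this wave is unique up to a shift. It is sharp and discontinuous when $c=c^*$, and smooth and positive when $c>c^*$. We give a min-max formula and explicit bounds for $c^*$. We then prove that every nontrivial solution with values in $[0,1]$ whose initial support is bounded on the right converges exponentially fast to a shift of the sharp wave. No smallness, monotonicity or regularity of the initial condition is needed. The proofs rest on a comparison principle which holds for the cumulative mass of monotone profiles.
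\end{abstract}

\section{Introduction}

The subject of this article is the propagation of fronts in the system
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u-\chi\,\partial_x(u\,\partial_x p)=u(1-u), & t>0,\ x\in\R,\\
-\sigma^2\partial_{xx}p+p=u, & t>0,\ x\in\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $\chi>0$ and $\sigma>0$. The unknown $u$ is a density of cells, which divide according to a logistic law and move down the gradient of a pressure $p$. The pressure is the bounded solution of the second equation, that is,
\[
p=\rho\star u,\qquad \rho(x)=\frac{1}{2\sigma}e^{-|x|/\sigma}.
\]
Fu, Griette and Magal used a model of this type to describe cell cultures in a Petri dish \cite{FGM-JMB}. When $\sigma\to0$ it formally reduces to the porous medium equation
\begin{equation}\label{eq:pme}
\partial_tu=\chi\,\partial_x(u\,\partial_xu)+u(1-u).
\end{equation}
The fronts of \eqref{eq:pme} are well understood. They exist for the speeds $c\geq\sqrt{\chi/2}$, the slowest one vanishes on a half-line \cite{Aronson,dPV}, and it describes the large-time behavior of compactly supported solutions \cite{Biro,DQZ}.

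Much less is known about \eqref{eq:main}. Set $k:=\chi/\sigma^2$ (this number is called $\hat\chi$ in \cite{FGM}). The main theorem of Fu, Griette and Magal \cite{FGM} gives a sharp discontinuous wave when $k<\bar\chi\approx1.045$, with a speed in the interval
\begin{equation}\label{eq:old}
\Big(\frac{\sigma k}{2+k},\ \frac{\sigma k}{2}\Big).
\end{equation}
Griette, Henderson and Turanova \cite{GHT} removed the restriction on $k$ by a vanishing viscosity argument. They also showed that a wave is either smooth or has a single jump to $0$, that the speed of every discontinuous wave lies in \eqref{eq:old}, and that the speeds of all waves are bounded away from $0$. Griette, Magal and Zhao \cite{GMZ} constructed continuous waves for $c\geq\sqrt{\chi(1+k)}$, a threshold which is more than twice the speed of any sharp wave. Both \cite{GHT} and \cite{GMZ} expect the sharp wave to be the slowest one, and \cite{GMZ} leaves open this question and that of the intermediate speeds. To our knowledge, uniqueness of the waves is also open, and convergence to the sharp wave has only been observed numerically \cite{FGM}. For related models with linear diffusion, results on selection, uniqueness or stability of fronts are available for a short interaction range \cite{AHS}, for large speeds \cite{Shen}, or for weak advection \cite{IY}.

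We answer these questions for \eqref{eq:main}, for all $\chi,\sigma>0$. The obstacle is that no comparison principle is available for the density. We work instead with the mass $\int_x^\infty u$ located ahead of a point. The transport term preserves the order of such masses. The reaction term becomes nonlocal, but it also preserves this order when the upper profile is monotone, because $u(1-u)$ is concave. This is enough to classify the waves. For the Cauchy problem we show in addition that every solution becomes monotone near its front, up to exponentially small errors, and that the jump at the front forces an exponential contraction.

Several of our tools are classical in other settings. Cumulative masses have been used for Keller--Segel models in \cite{JL,KY,KNRY}. The effect of concavity is a form of the majorization inequality of Hardy, Littlewood and P\'olya \cite{HLP}. We use the sliding method of Berestycki and Nirenberg \cite{BN}, and our formula for $c^*$ is of the type found by Hadeler and Rothe \cite{HR}. Inverting the mass function is a standard device for one-dimensional transport equations \cite{LT}, and the final contraction is a deterministic version of the Doeblin--Harris argument \cite{HM}. The fixed-point map of Section \ref{sec:existence} is a truncated version of the one in \cite{GMZ}, which goes back to \cite{FGM}.

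Section \ref{sec:results} contains the statements. Section \ref{sec:time} gives estimates on the time-dependent solutions. The traveling waves are classified in Section \ref{sec:TW}, and the convergence to the sharp wave is proved in Section \ref{sec:conv}. The explicit bounds on $c^*$ are computed in the Appendix.

\section{Main results and comments}\label{sec:results}

We write $f(u):=u(1-u)$, and we use the notion of solution of \cite{FGM,FGM-DCDS}.

\begin{defn}[Integrated solutions]
A bounded measurable function $u$ is an \emph{integrated solution} of \eqref{eq:main} if, with $p=\rho\star u$, the equation
\[
\partial_t h(t,a)=-\chi\,p_x(t,h(t,a)),\qquad h(0,a)=a,
\]
has a classical solution for each $a\in\R$, and if for a.e. $a$ the map $t\mapsto u(t,h(t,a))$ is $C^1$, starts from $u_0(a)$ and satisfies
\begin{equation}\label{eq:char}
\frac{\dd}{\dd t}u(t,h(t,a))=\big[u\,(1+kp-(1+k)u)\big](t,h(t,a)).
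\end{equation}
\end{defn}

The following theorem is the only result on \eqref{eq:main} that our proofs take from the literature. It is proved in \cite{FGM-DCDS} and recalled in \cite[Theorem 2.1]{FGM}.

\begin{thm}[Well-posedness]
If $u_0$ is measurable and $0\leq u_0\leq1$, then \eqref{eq:main} has a unique integrated solution in $C([0,\infty),L^1(e^{-|x|}\dd x))$, and $0\leq u\leq1$.
\end{thm}

\begin{defn}[Traveling waves]
A \emph{traveling wave} of speed $c\in\R$ is an integrated solution of the form $u(t,x)=U(x-ct)$, where $U\in L^\infty(\R)$ is nonnegative, $U(-\infty)=1$ and $U(+\infty)=0$. Profiles which agree almost everywhere are identified. The wave is \emph{sharp} if $U$ vanishes on a half-line.
\end{defn}

No monotonicity is assumed in this definition. Our first theorem lists all the waves.

\begin{thm}[Classification of the traveling waves]\label{thm:TW}
Let $\chi>0$ and $\sigma>0$. There is $c^*>0$ such that a traveling wave of speed $c$ exists if and only if $c\geq c^*$. For each $c\geq c^*$ the profile is unique up to a shift, and the following holds.
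\begin{enumerate}[label={\rm(\roman*)}]
\item The profile $U^*$ of speed $c^*$ is sharp and discontinuous. After a shift, $U^*=0$ on $[0,\infty)$, while on $(-\infty,0)$ it is smooth, has a negative derivative, and extends to a $C^1$ function on $(-\infty,0]$ with
\[
U^*(0^-)=\frac{\sigma(\sigma+c^*)}{\sigma^2+\chi}.
\]
\item If $c>c^*$, the profile $U$ is smooth and positive, $U'<0$ on $\R$, and $e^{x/c}U(x)$ has a finite positive limit as $x\to+\infty$.
\end{enumerate}
\end{thm}

The minimal speed can be estimated from both sides with test profiles.

\begin{defn}[Admissible profiles]\label{def:adm}
We denote by $\cA$ the set of nonincreasing functions $U:\R\to[0,1]$ such that $1-U\in L^1(-\infty,0)$, $U\in L^1(0,\infty)$, $\{U>0\}=(-\infty,x_U)$ for some $x_U\leq+\infty$, and $U$ is continuous on $(-\infty,x_U)$. We let $\cA_0:=\{U\in\cA: x_U<\infty\}$. For $U\in\cA$ we define
\[
\Gamma_U(x):=-\chi(\rho\star U)'(x)+\frac{1}{U(x)}\int_x^{\infty}f(U(y))\,\dd y,\qquad x<x_U.
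\]
\end{defn}

\begin{thm}[The minimal speed]\label{thm:speed}
We have
\begin{equation}\label{eq:minmax}
c^*=\min_{U\in\cA}\ \sup_{x<x_U}\Gamma_U(x)=\max_{U\in\cA_0}\ \inf_{x<x_U}\Gamma_U(x),
\end{equation}
and both extrema are attained only at the shifts of $U^*$. Moreover,
\begin{equation}\label{eq:bounds}
\frac{\chi}{\sigma+\sqrt{\sigma^2+2\chi}}<c^*<\min\left\{\frac{\chi}{\sqrt{\sigma^2+2\chi}},\ \frac{\chi}{\sigma+\sqrt{\sigma^2+\chi}}\right\}.
\end{equation}
\end{thm}

\begin{rem}
Both bounds in \eqref{eq:bounds} are strictly better than \eqref{eq:old}, and the lower one gives $U^*(0^-)>2/(2+k)$. Thus Theorems \ref{thm:TW} and \ref{thm:speed} contain the existence theorem of \cite{FGM}. The bounds also give
\[
\sqrt{\chi/2}-\sigma/2<c^*<\sqrt{\chi/2},
\]
which quantifies the convergence to the minimal speed of \eqref{eq:pme}. For $\chi=\sigma=1$ the Appendix shows that $2/5\leq c^*<\sqrt2-1$. The simulations of \cite{FGM} report a speed close to $0.414$.
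\end{rem}

\begin{rem}
In \cite[Section 2]{GHT}, the minimal speed of \eqref{eq:main} with a vanishing linear diffusion added is shown to be asymptotically no smaller than the minimal speed of \eqref{eq:main}, and no larger than the speed of a particular discontinuous wave. By Theorem \ref{thm:TW} these two numbers coincide, so the limit exists and equals $c^*$.
\end{rem}

We turn to the Cauchy problem. Up to a shift, the next assumption only says that the support of $u_0$ is nonempty and bounded on the right.

\begin{assumption}[Initial condition]\label{as:u0}
The function $u_0:\R\to[0,1]$ is measurable, vanishes on $(0,\infty)$, and satisfies $\int_{-\delta}^0u_0>0$ for all $\delta>0$.
\end{assumption}

As in \cite{FGM} we call $h^*(t):=h(t,0)$ the \emph{separatrix}. By \eqref{eq:char}, it is the right endpoint of the support of $u(t,\cdot)$.

\begin{thm}[Convergence to the sharp wave]\label{thm:conv}
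There are $\gamma>0$ and $\nu>0$, depending only on $\chi$ and $\sigma$, with the following property. If $u_0$ satisfies Assumption \ref{as:u0}, there are $x_+\in\R$ and $C>0$ such that, for all $t\geq0$,
\begin{gather}
|h^*(t)-c^*t-x_+|+\Big|\frac{\dd h^*}{\dd t}(t)-c^*\Big|\leq Ce^{-\gamma t},\label{eq:conv-h}\\
\int_{(c^*-\nu)t}^{\infty}|u(t,x)-U^*(x-c^*t-x_+)|\,\dd x\leq Ce^{-\gamma t}.\label{eq:conv-u}
\end{gather}
If in addition $u_0$ has compact support, then there is $x_-\in\R$ such that
\begin{equation}\label{eq:conv-cpt}
\int_\R\big|u(t,x)-U^*(x-c^*t-x_+)\,U^*(-x-c^*t-x_-)\big|\,\dd x\leq Ce^{-\gamma t}.
\end{equation}
\end{thm}

\begin{rem}
In particular $c^*$ is the spreading speed, and there is no logarithmic delay. Uniform convergence cannot hold in general, since a continuous $u_0$ gives a continuous solution \cite{FGM-DCDS}. Theorem \ref{thm:conv} identifies the discontinuity whose formation was detected in \cite{FGM} for data with a polynomial lower bound near $0$, and it needs no such bound. We do not study the stability of the waves with $c>c^*$.
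\end{rem}

\paragraph{Normalization.} The function $u(t,\sigma x)$ solves \eqref{eq:main} with $(\chi,\sigma)$ replaced by $(k,1)$, and speeds are divided by $\sigma$. \emph{In all the proofs we take $\sigma=1$ and $\chi=k$.} Then $|\rho'|=\rho$ and $\rho''=\rho-\delta_0$.

\section{Properties of the time-dependent solutions}\label{sec:time}

\subsection{The characteristic flow}

Let $v:=-kp_x$ be the velocity. When $0\leq u\leq1$ we have $|v|\leq k/2$ and $v_x=k(u-p)\in[-k,k]$. A dot denotes the time derivative along a characteristic, and $h_a:=\partial_ah$.

\begin{lem}\label{lem:flow}
Let $u$ be an integrated solution with $0\leq u\leq1$. Then $h(t,\cdot)$ is an increasing bi-Lipschitz bijection of $\R$, and the distance between two characteristics changes by a factor at most $e^{k}$ in a unit of time. For a.e. $a$,
\begin{equation}\label{eq:jac}
\dot h_a=k(u-p)h_a,\qquad (uh_a)^{\textstyle\cdot}=f(u)h_a .
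\end{equation}
Moreover $u_t+(vu)_x=f(u)$ in the sense of distributions.
\end{lem}

\begin{proof}
The first assertions follow from $|v_x|\leq k$ and Gr\"onwall's lemma. For $a<b$, a change of variables gives
\[
h(t,b)-h(t,a)=b-a+\int_0^t\int_a^b k(u-p)(s,h(s,a'))\,h_a(s,a')\,\dd a'\,\dd s .
\]
The first identity in \eqref{eq:jac} follows by Fubini's theorem, and the second one then follows from \eqref{eq:char}. For the last assertion, differentiate $\int\varphi u\,\dd x=\int(\varphi u)(t,h(t,a))h_a\,\dd a$ in time, where $\varphi$ is a test function.
\end{proof}

\subsection{A regularized density}

In the rest of this section $u_0$ satisfies Assumption \ref{as:u0}. We denote by $C$ constants which depend on $k$ and $u_0$, and by $\gamma$ positive constants which depend only on $k$. Both may change from line to line.

The solution $u$ may be rough and may vanish on large subsets of $(-\infty,h^*(t))$. We compare it with a function $w$ which is transported by the same flow but starts from a step. We set $w(t,x):=0$ for $x>h^*(t)$, and along the characteristics $h(t,a)$ with $a\leq0$ we solve
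\begin{equation}\label{eq:w}
\dot w=w\,(1+kp-(1+k)w),\qquad w(0,a)=1.
\end{equation}
Here $p=\rho\star u$ is the pressure of the original solution. It is continuous, Lipschitz in $x$, and $0\leq p\leq1$. Hence $w$ is continuous on $\{x\leq h^*(t)\}$ and Lipschitz in $x$ on this set, uniformly for bounded $t$. Comparison for the ordinary differential equation \eqref{eq:w} gives
\begin{equation}\label{eq:w-bounds}
\frac1{1+k}\leq w\leq1\ \text{ for }x\leq h^*(t),\qquad r:=w-u\geq0 .
\end{equation}
From \eqref{eq:char}, \eqref{eq:jac} and \eqref{eq:w} we obtain, for a.e. $a<0$,
\begin{equation}\label{eq:wr}
(wh_a)^{\textstyle\cdot}=\big(f(w)-kwr\big)h_a,\qquad (rh_a)^{\textstyle\cdot}=-\big((1+k)w-1+u\big)\,rh_a .
\end{equation}

\begin{lem}[Decay of the defect]\label{lem:defect}
Fix $L>0$ and let $I(t):=[h(t,-L),h^*(t)]$. Then
\[
E(t):=\int_{I(t)}r\,\dd x\leq Ce^{-\gamma t},\qquad |I(t)|\geq\gamma t-C,
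\]
where $C$ may also depend on $L$.
\end{lem}

\begin{proof}
Let $\mu(t):=\int_{I(t)}u\,\dd x\leq|I(t)|$. By \eqref{eq:jac}, $\mu'=\int_{I}f(u)\geq0$, and $\mu(0)>0$. By \eqref{eq:w-bounds} and \eqref{eq:wr}, $E$ is nonincreasing, and $E(0)\leq L$.

\step1 We prove that if $E(t_0)\leq A$ and $\mu(t_0)\geq\mu_0>0$, then
\begin{equation}\label{eq:E-decay}
E(t)=O(e^{-k\delta t/2}),\qquad\text{where }\delta:=\tfrac12e^{-\ell}\min(1,\mu_0),\quad \ell:=(1+k)(A+1).
\end{equation}
Let $t\geq t_0$ and $x\in I(t)$. If $|I(t)|\leq\ell$, then $p(t,x)\geq\frac12e^{-\ell}\mu_0$. Otherwise $x$ lies in a subinterval of $I(t)$ of length $\ell$. The integral of $u=w-r$ over this subinterval is at least $\ell/(1+k)-A=1$, so that $p(t,x)\geq\frac12e^{-\ell}$. Thus $p\geq\delta$ on $I(t)$ for $t\geq t_0$. By \eqref{eq:w}, $(1+k)w-1\geq k\delta/2$ on $I(t)$ for all large $t$, and \eqref{eq:wr} gives \eqref{eq:E-decay}. Taking $t_0=0$, we find that $E(t)\to0$.

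\step2 We prove that $\mu$ grows linearly. Let $t\geq1$ and $h^*(t)-1\leq x\leq h^*(t)$. During the time interval $[t-1,t]$, the characteristic through $(t,x)$ stays within distance $e^k$ of the separatrix. Since $u=0$ beyond the separatrix, $p\leq1-\frac12\exp(-e^k)$ along this piece of characteristic. By \eqref{eq:w}, $w(t,x)$ is then at most a constant smaller than $1$ which depends only on $k$. Together with \eqref{eq:w-bounds} this gives $f(w(t,x))\geq\delta_1$, with $\delta_1=\delta_1(k)>0$. As $f$ is $1$-Lipschitz on $[0,1]$,
\[
\mu'\geq\int_{I}f(w)-E\geq\delta_1\min(1,\mu)-E\qquad\text{for }t\geq1.
\]
Since $E\to0$ and $\mu\geq\mu(0)>0$, we get $\mu\to\infty$, and $\mu'\geq\delta_1/2$ for large $t$. This proves the bound on $|I(t)|$. Finally, Step 1 applies with $A=\mu_0=1$ and $t_0$ large, which gives a decay rate for $E$ depending only on $k$.
\end{proof}

\subsection{Asymptotic monotonicity}

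We fix the constants and the weight
\begin{equation}\label{eq:constants}
\lambda:=\frac1{(1+k)^2},\qquad \theta:=\frac{1}{2(1+k)^3},\qquad \eta:=\frac{1}{4(1+k)^4},\qquad \psi(t,x):=e^{\eta(x-h^*(t))} .
\end{equation}
Below, $w_x^+$ is the positive part of $w_x$ on $(-\infty,h^*(t))$, extended by zero.

\begin{prop}[Asymptotic monotonicity]\label{prop:mono}
For all $t\geq0$,
\[
\int_\R\psi\,r\,\dd x+\int_\R\psi\,w_x^+\,\dd x\leq Ce^{-\gamma t}.
\]
\end{prop}

\begin{proof}
The first integral is at most $E(t)+\eta^{-1}e^{-\eta|I(t)|}$, so it is controlled by Lemma \ref{lem:defect}. For the second one, let $\xi(t,a):=\partial_a\big[\ln w(t,h(t,a))\big]$ and
\[
\Lambda(t):=\int_{-\infty}^0\psi(t,h(t,a))\,\xi^+(t,a)\,\dd a=\int_\R\psi\,\frac{w_x^+}{w}\,\dd x .
\]
Then $\Lambda(0)=0$ and $\Lambda/(1+k)\leq\int\psi w_x^+\leq\Lambda$.

We divide \eqref{eq:w} by $w$, integrate in time and differentiate in $a$. For a.e. $a<0$, this shows that $\xi$ is locally Lipschitz in $t$ with $\dot\xi=kp_xh_a-(1+k)w\xi$. Therefore
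\[
(\xi^+)^{\textstyle\cdot}\leq kp_x^+h_a-(1+k)w\,\xi^+ .
\]
Also $\dot\psi\leq\eta k\psi$, because $|v|\leq k/2$. All these quantities, divided by $\psi$ in the last case, are bounded for bounded $t$. We may thus integrate in $a$, and we find
\[
\Lambda'\leq\eta k\Lambda+k\int_\R\psi\,p_x^+-(1+k)\int_\R\psi\,w_x^+\qquad\text{for a.e. }t.
\]
Now $p=\rho\star w-\rho\star r$, and the jump of $w$ at $h^*(t)$ is downward. Hence $p_x^+\leq\rho\star w_x^++\rho\star r$. Since $\rho\star\psi=\psi/(1-\eta^2)$, we obtain
\[
\Lambda'\leq\eta k\Lambda-\Big(1-\frac{k\eta^2}{1-\eta^2}\Big)\int_\R\psi\,w_x^++\frac{k}{1-\eta^2}\int_\R\psi\,r .
\]
By \eqref{eq:constants}, $k\eta^2/(1-\eta^2)\leq\frac12$ and $\eta k\leq\frac1{4(1+k)}$. Thus $\Lambda'\leq-\frac{\Lambda}{4(1+k)}+Ce^{-\gamma t}$, and the proposition follows.
\end{proof}

\section{Traveling wave solutions}\label{sec:TW}

Given a profile $U$ and a speed $c$, we use the notation
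\[
P:=\rho\star U,\qquad V=V_U:=-kP',\qquad W:=c-V,\qquad g:=1+kP-(1+k)U .
\]
Note that $W'=k(P-U)$ a.e.

\subsection{Structure of the profiles}

The profile of a traveling wave satisfies $U\leq1$. Indeed, let $S:=\|U\|_\infty$. The flow is bi-Lipschitz, and $\dot u\leq u(1+kS-(1+k)u)$ along a.e. characteristic. If $S>1$, this gives $\|u(1,\cdot)\|_\infty<S$, which is absurd. By Lemma \ref{lem:flow}, every profile therefore satisfies
\begin{equation}\label{eq:weak}
0\leq U\leq1,\qquad U(-\infty)=1,\qquad U(+\infty)=0,\qquad (WU)'=-f(U)\ \text{ in }\mathcal D'(\R).
\end{equation}
The alternative between a smooth profile and a single jump in the next lemma is due to \cite{GHT}. We include a short proof, since we also need the monotonicity of all profiles.

\begin{lem}[Structure of the profiles]\label{lem:structure}
Let $(c,U)$ satisfy \eqref{eq:weak}. Then $U(x-ct)$ is a traveling wave, $c=\int_\R f(U)>0$, $U\in\cA$ and $\Gamma_U\equiv c$. On $(-\infty,x_U)$ the function $U$ is smooth, $U'<0$ and $W>0$. The function $1-U$ decays exponentially at $-\infty$. Moreover:
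\begin{enumerate}[label={\rm(\roman*)}]
\item if $x_U=+\infty$, then $e^{x/c}U(x)$ has a finite positive limit at $+\infty$;
\item if $x_U<+\infty$, then $U(x_U^-)=\frac{1+c}{1+k}$ and $U'$ is bounded on $(-\infty,x_U)$ and has a limit at $x_U^-$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $U$ is not constant we have $0<P<1$. Also $V(\pm\infty)=0$.

\step1 We describe the support. By \eqref{eq:weak}, $WU$ agrees a.e. with
\[
J(x):=\int_x^\infty f(U),
\]
and $c=J(-\infty)$. Let $x_U:=\sup\{J>0\}\in[-\infty,+\infty]$. Almost everywhere on $(x_U,\infty)$ we have $U\in\{0,1\}$ and $WU=0$. On the set $\{U=1\}\cap(x_U,\infty)$ we get $W=0$ a.e., hence $W'=0$ a.e., whereas $W'=k(P-1)<0$. This set is thus negligible, and $U=0$ on $(x_U,\infty)$. In particular $x_U>-\infty$ and $c>0$.

On $(-\infty,x_U)$ we have $W\geq J>0$. So $U=J/W$ is positive and continuous there, and smooth by bootstrap. It satisfies
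\begin{equation}\label{eq:ode}
-WU'=Ug,\qquad g'=kP'+bg,\qquad\text{where } b:=(1+k)U/W .
\end{equation}
If $x_U<\infty$ then $W(x_U)=0$, since otherwise $J'\geq-J/W$ would give $J(x_U)>0$. In that case $0<W(x)\leq k(x_U-x)$ for $x<x_U$.

In the moving frame the characteristics solve $z'=-W(z)$, so they do not cross $x_U$. Therefore \eqref{eq:ode} shows that $U(x-ct)$ is an integrated solution.

\step2 We prove that $g>0$ on $(-\infty,x_U)$. Suppose that $(\alpha,\beta)$ is a connected component of $\{x<x_U: g<0\}$. Then $U'>0$ on $(\alpha,\beta)$, so $\alpha$ and $\beta$ are finite by the limits in \eqref{eq:weak}. From $g(\alpha)=0$ and $g'(\alpha)\leq0$ we get $P'(\alpha)\leq0$. On $(\alpha,\beta)$ we have $U>\frac{1+kP}{1+k}>P$, hence $P''<0$, $P'<0$ and $g'<0$. So $g$ stays away from $0$ near $\beta$, which forces $\beta=x_U$. But then $U'/U=-g/W\geq\delta/(x_U-x)$ near $x_U$ for some $\delta>0$, and this contradicts $U\leq1$.

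Thus $g\geq0$, $U$ is nonincreasing, and $P'<0$ on $\R$. At a zero of $g$ we would have $g'<0$, which is impossible. So $g>0$ and $U'<0$. Since $f(U)\in L^1(\R)$, we conclude that $U\in\cA$, and $WU=J$ means that $\Gamma_U\equiv c$.

\step3 We study the tails. The inequality $g>0$ reads $k(1-P)<(1+k)(1-U)$, and $0<V=k\rho'\star(1-U)\leq k(1-P)$. Hence $F(x):=\int_{-\infty}^xf(U)=c(1-U)+VU$ satisfies
\[
c(1-U)\leq F\leq(c+1+k)(1-U).
\]
Near $-\infty$ we have $1-U\leq2F'$. It follows that $F$, and so $1-U$, decays exponentially.

If $x_U=+\infty$, then $U'/U=-g/W\to-1/c$ at $+\infty$. So $U$ decays exponentially, and so do $P$ and $P'$. Then $U'/U+1/c$ is integrable near $+\infty$, which proves (i).

\step4 We prove (ii), with $x_U=0$. Since $W>0$ on the left of $0$ and $W(0)=0$, we have $U(0^-)\geq P(0)>0$. Hence $g/W=-U'/U$ is integrable near $0^-$. As $1/W$ is not, $g(0^-)=0$. For $x>0$ we have $P(x)=P(0)e^{-x}$, so $kP(0)=V(0)=c$. This gives the value of $U(0^-)$.

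Let $H(x):=\exp(-\int_{-1}^xb)$. By \eqref{eq:ode}, $gH=-k\int_x^0P'H$. L'H\^opital's rule, applied to the quotient $gH/(WH)$, gives
\[
\lim_{x\to0^-}\frac gW=\lim_{x\to0^-}\frac{kP'}{W'-bW}=\frac{c}{k\,(U(0^-)-P(0))+(1+k)U(0^-)}<\infty .
\]
So $U'$ has a finite limit at $0^-$. It is bounded because $W(-\infty)=c>0$.
\end{proof}

\subsection{A comparison principle for the mass}

For $U\in\cA$ let $M_U(x):=\int_x^\infty U$. This function is nonincreasing and $1$-Lipschitz, and
\begin{equation}\label{eq:M-lower}
M_U(x)\geq-x-\|1-U\|_{L^1(-\infty,0)}\qquad\text{for }x\leq0 .
\end{equation}
The function $\Gamma_U$ has the limit $\Gamma_U(-\infty)=\int_\R f(U)$. If $x_U<\infty$, it also has the limit $\Gamma_U(x_U^-)=V_U(x_U)$, because $\int_x^\infty f(U)\leq(x_U-x)U(x)$. For two profiles $U_1,U_2$ we write $M_i$, $V_i$, $\Gamma_i$, $x_i$ for the associated objects.

\begin{lem}[Contact points]\label{lem:contact}
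Let $U_1,U_2\in\cA$ be distinct and such that $D:=M_1-M_2\leq0$ on $\R$. Then $x_1\leq x_2$, and the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $D(x)=0$ at some $x<x_1$, then $\Gamma_1(x)<\Gamma_2(x)$.
\item If $D(-\infty)=0$, then $\Gamma_1(-\infty)<\Gamma_2(-\infty)$.
\item If $x_1=x_2<\infty$, then $\Gamma_1(x_1^-)<\Gamma_2(x_1^-)$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality $x_1\leq x_2$ is clear. Since $D'=U_2-U_1\in L^1(\R)$, the function $D$ has a finite limit at $-\infty$. We have $V_1-V_2=k\rho''\star D=k(\rho\star D-D)$. Hence $V_1<V_2$ at every zero of $D$, which proves (c).

Next, $f(U_1)-f(U_2)=-(1-2U_2)D'-(U_1-U_2)^2$. An integration by parts gives
\[
\int_x^\infty\big(f(U_1)-f(U_2)\big)=(1-2U_2(x))D(x)+2\int_{(x,\infty)}D\,\dd(-U_2)-\int_x^\infty(U_1-U_2)^2 .
\]
The middle term on the right is nonpositive, because $D\leq0$ and $U_2$ is nonincreasing. Letting $x\to-\infty$ proves (b). In case (a), the point $x$ is a maximum of $D$, so $U_1(x)=U_2(x)$. The identity gives $\int_x^\infty f(U_1)\leq\int_x^\infty f(U_2)$, and we know that $V_1(x)<V_2(x)$. This proves (a).
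\end{proof}

\begin{prop}[Comparison of speeds]\label{prop:comp}
If $U_1\in\cA_0$ and $U_2\in\cA$, then $\inf\Gamma_1\leq\sup\Gamma_2$. The inequality is strict unless $U_2$ is a shift of $U_1$.
\end{prop}

\begin{proof}
We may assume that $U_2$ is not a shift of $U_1$. Consider the set of all $\tau$ such that $M_1\leq M_2(\cdot-\tau)$ on $\R$. It is closed. It contains all large $\tau$, by \eqref{eq:M-lower} and $M_1(x)\leq(x_1-x)^+$. It is bounded below because $M_2(+\infty)=0$. After shifting $U_2$, we may assume that its smallest element is $0$.

Suppose that none of the three situations of Lemma \ref{lem:contact} occurs. Then $x_1<x_2$, and $D\leq-\varepsilon$ on $(-\infty,x_1]$ for some $\varepsilon>0$. Since $M_2$ is $1$-Lipschitz and $M_1=0$ on $[x_1,\infty)$, we get $M_1\leq M_2(\cdot+\varepsilon)$ on $\R$, against minimality. So one of the three situations occurs, and $\inf\Gamma_1<\sup\Gamma_2$.
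\end{proof}

We now define
\begin{equation}\label{eq:cstar}
c^*:=\sup_{U\in\cA_0}\inf\Gamma_U\geq0 .
\end{equation}
By Proposition \ref{prop:comp},
\begin{equation}\label{eq:cstar-up}
c^*\leq\sup\Gamma_U\qquad\text{for all }U\in\cA .
\end{equation}
The choice $U=\one_{(-\infty,0)}$ gives $c^*\leq k/2$.

\subsection{Existence of traveling waves}\label{sec:existence}

We shall twice cut off a positive profile. If $U\in\cA$, $x_U=+\infty$ and $x_0\in\R$, then $\tilde U:=U\one_{(-\infty,x_0)}$ belongs to $\cA_0$, and for $x<x_0$
\begin{equation}\label{eq:cut}
0\leq V_{\tilde U}(x)-V_U(x)=\frac k2\int_{x_0}^\infty e^{x-y}U(y)\,\dd y\leq\frac k2\,U(x_0)\,e^{x-x_0}.
\end{equation}

\begin{lem}\label{lem:exist}
For each $c>c^*$ there is a traveling wave of speed $c$.
\end{lem}

\begin{proof}
Fix $0<\varepsilon<c-c^*$ and let $s_0:=\frac1{2(1+k)}$.

\step1 We solve a truncated problem. Let $\mathcal K$ be the set of nonincreasing functions $U:\R\to[0,1]$ with $U(0)=s_0$ and Lipschitz constant at most $(1+k)/\varepsilon$. It is convex, and compact for the locally uniform convergence. For $U\in\mathcal K$ we have $P'\leq0$, so $\omega:=\max(W,\varepsilon)$ takes its values in $[\varepsilon,c]$. Let $\Phi>0$ be the maximal solution of
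\[
-\omega\Phi'=\Phi G,\qquad G:=1+kP-(1+k)\Phi,\qquad \Phi(0)=s_0 .
\]
Wherever $\Phi\leq s_0$ we have $G\geq\frac12$. So for $x\geq0$ the function $\Phi$ decreases and $\Phi(x)\leq s_0e^{-x/(2c)}$. For $x\leq0$, the inequalities $G'\leq(1+k)\Phi G/\omega$ and $G(0)>0$ give $G>0$, hence $\Phi<1$. Thus $\Phi$ is defined on $\R$, and $-(1+k)/\varepsilon\leq\Phi'<0$. In other words $\Phi\in\mathcal K$.

Locally uniform convergence in $\mathcal K$ implies locally uniform convergence of $P$ and $\omega$, so the map $U\mapsto\Phi$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point $U$. This function is $C^1$, positive and decreasing, it decays exponentially at $+\infty$, and
\begin{equation}\label{eq:trunc}
-\omega U'=f(U)+kUP'' .
\end{equation}
The integrals of $\omega U'$ and of $UP''=(UP')'-U'P'$ over intervals are uniformly bounded. So $f(U)\in L^1(\R)$. As $U\geq s_0$ on $(-\infty,0)$, we conclude that $U(-\infty)=1$ and $U\in\cA$.

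\step2 We prove that the truncation is not active. By \eqref{eq:trunc},
\[
(WU)'=(W-\omega)U'-f(U)\geq-f(U).
\]
Suppose that $W(x_0)\leq\varepsilon$ for some $x_0$. For $x<x_0$ we get
\[
W(x)U(x)\leq\varepsilon U(x_0)+\int_x^{x_0}f(U)\leq\varepsilon U(x)+\int_x^{x_0}f(U).
\]
With \eqref{eq:cut}, this shows that $\Gamma_{\tilde U}\geq c-\varepsilon>c^*$ on $(-\infty,x_0)$, which contradicts \eqref{eq:cstar}. Hence $\omega=W$ on $\R$. So $(c,U)$ satisfies \eqref{eq:weak}, and Lemma \ref{lem:structure} applies.
\end{proof}

\begin{prop}[The sharp wave]\label{prop:sharp}
There is a traveling wave of speed $c^*$, and it is sharp.
\end{prop}

\begin{proof}
Take waves $U_n$ with speeds $c_n\downarrow c^*$, shifted so that $P_n(0)=\frac12$. By Helly's theorem, a subsequence converges pointwise to a nonincreasing function $U$. By dominated convergence $P(0)=\frac12$, and $(WU)'=-f(U)$ holds with $c=c^*$. Fatou's lemma gives $\int f(U)\leq c^*$, so the limits $U(\pm\infty)$ belong to $\{0,1\}$. They are different, because $P(0)=\frac12$. Thus $(c^*,U)$ satisfies \eqref{eq:weak}. By Lemma \ref{lem:structure}, $U$ is a wave, $c^*>0$ and $\Gamma_U\equiv c^*$.

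Suppose that $x_U=+\infty$, and cut off $U$ at a large $x_0$. Using \eqref{eq:cut} and $\int_{x_0}^\infty f(U)=W(x_0)U(x_0)$, we find for $x<x_0$
\[
\Gamma_{\tilde U}(x)\leq c^*-\frac{U(x_0)}{U(x)}\Big(W(x_0)-\frac k2\,U(x)\,e^{x-x_0}\Big).
\]
As $x_0\to+\infty$ we have $W(x_0)\to c^*$, while
\[
\sup_{x<x_0}U(x)e^{x-x_0}\leq\max\{U(x_0/2),e^{-x_0/2}\}\to0 .
\]
Hence $\sup\Gamma_{\tilde U}\leq c^*-\frac12c^*U(x_0)<c^*$ for large $x_0$. This contradicts \eqref{eq:cstar-up}.
\end{proof}

We denote by $U^*$ this profile, shifted so that $x_{U^*}=0$.

\subsection{Uniqueness of traveling waves}

\begin{proof}[Proof of Theorem \ref{thm:TW} and of \eqref{eq:minmax}]
We divide the proof into two steps.

\step1 We compare with $U^*$. Let $U\in\cA$ not be a shift of $U^*$. Since $\Gamma_{U^*}\equiv c^*$, Proposition \ref{prop:comp} gives
\[
\sup\Gamma_U>c^*,\qquad\text{and}\qquad \inf\Gamma_U<c^*\ \text{ if }U\in\cA_0 .
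\]
This proves \eqref{eq:minmax} and identifies the extremal profiles. If $U$ is a wave of speed $c$, then $\Gamma_U\equiv c$ by Lemma \ref{lem:structure}. The first inequality gives $c>c^*$, and the second one then shows that $U$ is not sharp. In view of Lemmas \ref{lem:structure} and \ref{lem:exist} and Proposition \ref{prop:sharp}, it only remains to prove uniqueness for $c>c^*$.

\step2 Let $U_1,U_2$ be two waves with the same speed $c>c^*$. By Lemma \ref{lem:structure}\,(i) we may shift them so that $M_1\sim M_2\sim e^{-x/c}$ at $+\infty$. Then for each $\tau_0>0$ there is $R$ such that
\begin{equation}\label{eq:tail}
M_1(x)\leq M_2(x-\tau)\qquad\text{for all }x\geq R\text{ and }\tau\geq\tau_0 .
\end{equation}
On $(-\infty,R]$ we have $M_1(x)\leq M_1(R)+R-x$. So by \eqref{eq:M-lower}, the inequality $M_1\leq M_2(\cdot-\tau)$ holds on $\R$ for large $\tau$. Let $\tau^*$ be the smallest $\tau\geq0$ for which it holds, and suppose that $\tau^*>0$.

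The function $D:=M_1-M_2(\cdot-\tau^*)$ is nonpositive, and it is not identically zero in view of the behavior at $+\infty$. Since $\Gamma_1\equiv\Gamma_2\equiv c$, Lemma \ref{lem:contact} shows that $D<0$ on $\R$ and $D(-\infty)<0$. Take $R$ as in \eqref{eq:tail} with $\tau_0=\tau^*/2$. Then $D\leq-\varepsilon$ on $(-\infty,R]$ for some $\varepsilon\in(0,\tau^*/2)$. Hence $M_1\leq M_2(\cdot-\tau^*+\varepsilon)$ on $\R$, a contradiction.

So $M_1\leq M_2$. Exchanging the two profiles gives $U_1=U_2$.
\end{proof}

The bounds \eqref{eq:bounds} are deduced from \eqref{eq:minmax} in the Appendix.

\section{Convergence to the sharp traveling wave}\label{sec:conv}

We return to the setting and the conventions of Section \ref{sec:time}, and we write $U:=U^*$.

\subsection{The equation in mass coordinates}

For $m\geq0$ we define $X(t,m)\leq h^*(t)$ and $\bar X(m)\leq0$ by
\[
\int_{X(t,m)}^{h^*(t)}w(t,x)\,\dd x=m=\int_{\bar X(m)}^0U(x)\,\dd x .
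\]
We set $n(t,m):=w(t,X(t,m))$ and $\bar n(m):=U(\bar X(m))$, with $\bar n(0):=U(0^-)$. Both functions are Lipschitz in $m$ and take their values in $[\frac1{1+k},1]$. The function $\bar n$ is nondecreasing. We have $X_m=-1/n$ and $\bar X_m=-1/\bar n$. The quantity to be estimated is
\[
Z(t,m):=X(t,m)-\bar X(m)-c^*t .
\]
It satisfies
\begin{equation}\label{eq:Z-basic}
Z(t,0)=h^*(t)-c^*t,\qquad Z_m=\frac1{\bar n}-\frac1n\in[-k,k].
\end{equation}

\begin{lem}\label{lem:Z}
Let $B(m):=\int_0^m(1-\bar n)\geq0$ and $q:=n\bar n$. The function $Z$ is $C^1$ on $[0,\infty)^2$, and
\begin{equation}\label{eq:Z}
Z_t+BZ_m=\lambda\big(Z(t,0)-Z\big)+\mathcal L_tZ+S,\qquad |S(t,m)|\leq Ce^{\theta m-\gamma t}.
\end{equation}
Here $\lambda,\theta$ are given by \eqref{eq:constants}, and
\begin{align*}
\mathcal L_t\phi(m):={}&\Big(\frac{q(t,0)}{n(t,m)}-\lambda\Big)\big(\phi(0)-\phi(m)\big)+\frac1{n(t,m)}\int_0^m\big(\phi(m')-\phi(m)\big)\,q_m^+(t,m')\,\dd m'\\
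&+\int_0^\infty K(t,m,m')\big(\phi(m')-\phi(m)\big)\,\dd m',
\end{align*}
where $q(t,0)/n\geq\lambda$ and $0\leq K(t,m,m')\leq\frac k2e^{-|m-m'|}$.
\end{lem}

\begin{proof}
We divide the proof into three steps.

\step1 We compute $X_t$. By \eqref{eq:wr}, the function $M(t,x):=\int_x^{h^*(t)}w$ satisfies
\[
\dot M=\int_x^{h^*(t)}\big(f(w)-kwr\big),\qquad M_x=-w .
\]
Both right-hand sides, as well as $v$, are continuous on $\{x\leq h^*(t)\}$. Hence $M$ is $C^1$ on this set, with $M_t=vw+\dot M$. So $X$ is $C^1$, and $X_t=v+\dot M/w$ at $x=X$.

We write $v=-k\rho'\star w+k\rho'\star r$ and use the change of variables $\dd m'=-w\,\dd y$. This gives
\[
X_t=\frac k2\int_0^\infty\operatorname{sign}(m'-m)\,e^{-|X(t,m)-X(t,m')|}\,\dd m'+\frac1n\int_0^m(1-n)\,\dd m'+R,
\]
where
\[
R:=k(\rho'\star r)(t,X)-\frac kn\int_X^{h^*(t)}wr\,\dd y .
\]
In the same way, $\Gamma_U\equiv c^*$ reads
\[
c^*=\frac k2\int_0^\infty\operatorname{sign}(m'-m)\,e^{-|\bar X(m)-\bar X(m')|}\,\dd m'+\frac{B}{\bar n}.
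\]

\step2 We subtract these two identities, omitting the variable $t$. For $m'>m$, the difference of the first integrands is
\[
e^{X(m')-X(m)}-e^{\bar X(m')-\bar X(m)},
\]
and for $m'<m$ it is
\[
e^{\bar X(m)-\bar X(m')}-e^{X(m)-X(m')}.
\]
All the exponents are at most $-|m-m'|$. By the mean value theorem, in both cases the difference equals $Z(m')-Z(m)$ times a factor in $[0,e^{-|m-m'|}]$. This produces the kernel $K$.

For the reaction terms, we use $\bar n-n=-qZ_m$ and integrate by parts:
\begin{align*}
\frac1n\int_0^m(1-n)-\frac B{\bar n}&=-BZ_m-\frac1n\int_0^mqZ_m\,\dd m'\\
&=-BZ_m+\frac{q(0)}{n}\big(Z(0)-Z(m)\big)+\frac1n\int_0^m\big(Z(m')-Z(m)\big)q_m(m')\,\dd m' .
\end{align*}
We have $q(0)/n\geq(1+k)^{-2}=\lambda$. Splitting $q_m=q_m^+-q_m^-$ gives the equation in \eqref{eq:Z}, with
\[
S:=R-\frac1n\int_0^m\big(Z(m')-Z(m)\big)\,q_m^-(m')\,\dd m' .
\]

\step3 We estimate $S$. Since $h^*-X\leq(1+k)m$ and $\eta(1+k)=\theta/2$, we have $\psi\geq e^{-\theta m/2}$ on $[X,h^*]$. Similarly $e^{-|X-y|}\leq e^{\eta(y-X)}\leq e^{\theta m/2}\psi(t,y)$ for all $y\in\R$. Hence
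\[
|R|\leq Ce^{\theta m/2}\int_\R\psi\,r .
\]
As $\bar n$ is nondecreasing and at most $1$, we have $q_m^-\leq n_m^-$, and so
\[
\int_0^mq_m^-\,\dd m'\leq\int_X^{h^*}w_x^+\,\dd x\leq e^{\theta m/2}\int_\R\psi\,w_x^+ .
\]
By \eqref{eq:Z-basic} and Proposition \ref{prop:mono}, $|S|\leq C(1+m)e^{\theta m/2-\gamma t}\leq Ce^{\theta m-\gamma t}$.
\end{proof}

\subsection{Exponential convergence}

The term $\lambda(Z(t,0)-Z)$ in \eqref{eq:Z} comes from the jump at the front. It pulls every value of $Z$ towards $Z(t,0)$, at a rate which does not depend on $m$.

\begin{prop}\label{prop:Z}
There is $x_+\in\R$ such that $|Z(t,m)-x_+|\leq Ce^{\theta m-\gamma t}$ for all $t,m\geq0$.
\end{prop}

\begin{proof}
Let $\beta(t)$ solve $\beta'=\lambda(Z(t,0)-\beta)$ with $\beta(0)=0$, and let $\zeta:=Z-\beta$. Since $\mathcal L_t$ vanishes on constants,
\[
\mathcal P\zeta:=\zeta_t+B\zeta_m+\lambda\zeta-\mathcal L_t\zeta=S .
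\]
We may assume that $\gamma\leq\lambda/4$ in \eqref{eq:Z}. Let $\phi:=Ae^{\theta m-\gamma t}$. As $\phi$ is increasing in $m$, only the values $m'>m$ contribute positively to $\mathcal L_t\phi$. Thus
\[
\mathcal L_t\phi\leq\frac k2\,\phi\int_0^\infty e^{-s}(e^{\theta s}-1)\,\dd s=\frac{k\theta}{2(1-\theta)}\,\phi\leq\frac\lambda2\,\phi .
\]
Since $B\phi_m\geq0$, we get $\mathcal P\phi\geq\frac\lambda4\phi$. We choose $A$ so large that $\mathcal P\phi>|S|$ and $\phi(0,m)>km\geq|\zeta(0,m)|$ for all $m$.

We claim that $\zeta<\phi$ everywhere. By \eqref{eq:Z-basic}, $\zeta$ grows at most linearly in $m$, uniformly for bounded $t$. So if the claim fails, there is a first time $t_0>0$ at which $\zeta-\phi$ vanishes, say at $m_0\geq0$, and $m_0$ is a maximum point of $(\zeta-\phi)(t_0,\cdot)$. At $(t_0,m_0)$ we have $(\zeta-\phi)_t\geq0$ and $\mathcal L_{t_0}(\zeta-\phi)\leq0$. We also have $B\,(\zeta-\phi)_m=0$, because either $m_0>0$ or $B(m_0)=0$. Hence $\mathcal P(\zeta-\phi)\geq0$ at this point, which contradicts $\mathcal P\phi>|S|$.

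The same argument applies to $-\zeta$, so $|\zeta|\leq\phi$. In particular $|\beta'|=\lambda|\zeta(t,0)|\leq\lambda Ae^{-\gamma t}$. Thus $\beta$ converges exponentially fast to a limit $x_+$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We divide the proof into three steps.

\step1 We prove \eqref{eq:conv-h}. The bound on $h^*(t)-c^*t-x_+$ is Proposition \ref{prop:Z} at $m=0$. At $m=0$, equation \eqref{eq:Z} reads
\[
\frac{\dd h^*}{\dd t}-c^*=\int_0^\infty K(t,0,m')\big(Z(t,m')-Z(t,0)\big)\,\dd m'+S(t,0).
\]
The right-hand side is $O(e^{-\gamma t})$, since $\theta<1$.

\step2 We prove \eqref{eq:conv-u}. In this step $\gamma$ is a fixed rate for which Propositions \ref{prop:mono} and \ref{prop:Z} hold. For $y<0$ let $d(y):=w(t,h^*(t)+y)-U(y)$.

Given $y$, let $m\leq|y|$ be such that $X(t,m)=h^*(t)+y$. Then $y-\bar X(m)=Z(t,m)-Z(t,0)$, and therefore
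\[
\Big|\int_y^0d\Big|=\big|M_U(\bar X(m))-M_U(y)\big|\leq|Z(t,m)-Z(t,0)|\leq Ce^{\theta|y|-\gamma t}.
\]
Let $s:=e^{-\gamma t/2}$. For $y<-s$ we have
\[
\frac1s\int_y^{y+s}d-\int_y^{y+s}(d')^+\leq d(y)\leq\frac1s\int_{y-s}^yd+\int_{y-s}^y(d')^+ .
\]
Moreover $(d')^+\leq w_x^++\sup_{(-\infty,0)}|U'|$. Using Proposition \ref{prop:mono} and $\eta\leq\theta$, we obtain
\[
|d(y)|\leq Ce^{\theta|y|}\Big(\frac{e^{-\gamma t}}{s}+e^{-\gamma t}\Big)+Cs\leq Ce^{\theta|y|-\gamma t/2}\qquad\text{for }y<-s .
\]
On $[-s,0)$ we simply use $|d|\leq1$. Let $\nu_0:=\min\{\gamma/(4\theta),c^*/2\}$. By Proposition \ref{prop:mono}, the integral of $r$ over $(h^*(t)-\nu_0t,h^*(t))$ is at most $Ce^{\eta\nu_0t-\gamma t}$. Altogether,
\begin{equation}\label{eq:front}
\int_{-\nu_0t}^{\infty}|u(t,h^*(t)+y)-U(y)|\,\dd y\leq Ce^{-\gamma t/4}.
\end{equation}
Since $\|U(\cdot-\tau)-U\|_{L^1(\R)}=|\tau|$, Step 1 and \eqref{eq:front} give \eqref{eq:conv-u} with $\nu=\nu_0/2$ and a smaller $\gamma$.

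\step3 We prove \eqref{eq:conv-cpt}. Let $-L$ be the left endpoint of the support of $u_0$, and let $h_*(t):=h(t,-L)$. Then $u(t,\cdot)$ is supported in $I(t)=[h_*(t),h^*(t)]$. The equation is invariant under $x\mapsto-x$, so Steps 1 and 2 also apply to the left front. In particular, for some $x_-\in\R$,
\[
|h_*(t)+c^*t+x_-|+|h_*'(t)+c^*|\leq Ce^{-\gamma t}.
\]
For large $t$ the interval $I_0(t):=[h_*(t)+\nu_0t,\,h^*(t)-\nu_0t]$ is nonempty. Let
\[
Y(t):=\int_{I(t)}(1-u)\,\dd x-2\int_{-\infty}^0(1-U)\,\dd x .
\]
We use \eqref{eq:front} at both fronts, the exponential decay of $1-U$, and the identity $\int_\R f(U)=c^*$. They give
\begin{align*}
Y&=\int_{I_0}(1-u)+O(e^{-\gamma t}),\\
Y'&=(h^*)'-h_*'-\int_If(u)=-\int_{I_0}f(u)+O(e^{-\gamma t}).
\end{align*}
By \eqref{eq:w-bounds}, $f(u)=(w-r)(1-u)\geq\frac{1-u}{1+k}-r$ on $I_0$. Lemma \ref{lem:defect} then yields
\[
Y'\leq-\frac{Y}{1+k}+Ce^{-\gamma t}.
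\]
Hence $Y\leq Ce^{-\gamma t}$, and so $\int_{I_0}(1-u)\leq Ce^{-\gamma t}$. This is \eqref{eq:conv-cpt} on $I_0$, because $1-U$ decays exponentially. On the two components of $\R\setminus I_0$, the estimate follows from \eqref{eq:front}, its mirror image, and the same decay. The proof is complete.
\end{proof}

\appendix
\section{An explicit family of profiles}

We prove \eqref{eq:bounds}, which completes the proof of Theorem \ref{thm:speed}. For $0<\alpha<1$ let
\[
U_\alpha(x):=\big(1-(1-\alpha)e^{\alpha x}\big)\one_{(-\infty,0)}(x)\in\cA_0 .
\]
The associated pressure equals $1-\frac{e^{\alpha x}}{1+\alpha}$ for $x\leq0$ and $\frac{\alpha}{1+\alpha}e^{-x}$ for $x\geq0$. Indeed, this function is bounded, is $C^1$, and solves $P-P''=U_\alpha$. With $z:=e^{\alpha x}\in(0,1)$, a direct integration gives
\[
\int_x^0f(U_\alpha)=\frac{1-\alpha}{2\alpha}(1-z)\big(U_\alpha(x)+\alpha\big).
\]
Therefore
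\begin{equation}\label{eq:test}
\Gamma_{U_\alpha}(x)=\frac{k\alpha}{1+\alpha}\,z+\frac{1-\alpha}{2\alpha}\,(1-z)\Big(1+\frac{\alpha}{U_\alpha(x)}\Big),\qquad \alpha<U_\alpha(x)<1 .
\end{equation}

First take $\alpha=(1+2k)^{-1/2}$, so that $\frac{k\alpha}{1+\alpha}=\frac{1-\alpha}{2\alpha}$. Then
\[
\Gamma_{U_\alpha}=\frac{1-\alpha}{2\alpha}+\frac{1-\alpha}{2}\cdot\frac{1-z}{1-(1-\alpha)z}.
\]
This function is not constant, and it takes its values between
\[
\frac{1-\alpha}{2\alpha}=\frac{k}{1+\sqrt{1+2k}}\qquad\text{and}\qquad\frac{1-\alpha^2}{2\alpha}=\frac{k}{\sqrt{1+2k}} .
\]

Next take $\alpha=(1+k)^{-1/2}$, so that $\frac{k\alpha}{1+\alpha}=\frac{1-\alpha}{\alpha}$. Then \eqref{eq:test} gives
\[
\Gamma_{U_\alpha}<\Gamma_{U_\alpha}(0^-)=\frac{k}{1+\sqrt{1+k}} .
\]

In both cases $\Gamma_{U_\alpha}$ is not constant, so $U_\alpha$ is not a shift of $U^*$. By the first part of Theorem \ref{thm:speed}, $\inf\Gamma_{U_\alpha}<c^*<\sup\Gamma_{U_\alpha}$. Multiplying by $\sigma$ to undo the normalization, we obtain \eqref{eq:bounds}.

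Finally, for $k=1$ and $\alpha=2/3$, formula \eqref{eq:test} gives $\Gamma_{U_\alpha}\geq\min\{\frac25,\frac5{12}\}$, whence $c^*\geq\frac25$.

\end{document}
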